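# The Higgs Barrier and the Festina Lente Bound on Milli-Charged Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Festina Lente Conjecture (FLC), applied during inflation, was recently found to limit the charge of a milli-Charged Particle (mCP) of mass $m$ to $\epsilon\lesssim1.2\times10^{-12}(m/{\rm eV})^2$. We show that taking the electron into account makes this limit far stronger. The FLC forces the Higgs field to lie beyond a potential barrier during inflation, and the Universe must cross that barrier afterwards. If the barrier has height $V_*$ and is crossed by rolling, vacuum decay or thermal nucleation, the inflationary energy density must exceed $V_*/800$, so that $\epsilon<20m^2/(e\sqrt{V_*})$. The bound improves by nine orders of magnitude if the Standard Model Higgs potential holds up to 1 TeV, and by twenty-two if it holds up to its maximum. We also treat a field-dependent electron Yukawa coupling.

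## I. Introduction

The Swampland program [1] seeks the conditions under which a low-energy theory can be embedded in quantum gravity. Two of its proposals come from the decay of charged black holes. The Weak Gravity Conjecture (WGC) [2] asks that a $U(1)$ with coupling $g$ have some particle of charge $q$ with

$$m\le\sqrt2\,gqM_P, \tag{1}$$

where $M_P=2.435\times10^{18}$ GeV. The Festina Lente Conjecture (FLC) [3,4] asks that, in quasi-de Sitter space with energy density $\rho=3M_P^2H^2$, every charged particle obey

$$m^4\ge 6(gqM_PH)^2=2(gq)^2\rho . \tag{2}$$

Its motivation is that Nariai black holes should not discharge rapidly and crunch. This motivation has been questioned [5], and everything below is conditional on Eq. (2).

Limits on milli-Charged Particles (mCPs) of charge $\epsilon e$ were first obtained from the present value of $\rho$ [6,7]. Abu-Ajamieh, Chattopadhyay, Okada, Pasechnik and Wang [8] instead used the inflationary energy density $\rho_I$. Big Bang Nucleosynthesis (BBN) requires

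$$\rho_I\ge\rho_{\rm BBN}=\frac{\pi^2}{30}(10.75)(1\ {\rm MeV})^4=3.54\ {\rm MeV}^4, \tag{3}$$

which gives

$$\epsilon\le\frac{m^2}{e\sqrt{2\rho_I}}\le1.2\times10^{-12}\,\frac{m^2}{{\rm eV}^2}. \tag{4}$$

This is also the inflationary limit quoted in the recent review [9].

The electron, with its present mass, violates Eq. (4). The tension is well known [3,8,10–12]. Lee et al. [10] concluded that the Higgs field must be displaced during inflation, to $h\gtrsim10^4$ GeV for reheating above 10 MeV. They also showed that a de Sitter vacuum at large $h$ needs an effective quartic coupling below about $10^{-22}$. Ref. [8] considered both this displacement and a larger electron Yukawa coupling. Alternatively, the photon can be made massive during inflation [11], in which case Eq. (4) does not apply either.

In this paper we compute the energy needed to bring the Higgs field back to the electroweak vacuum, which these works did not consider. If the potential is known to rise to a height $V_*$, we find

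$$\rho_I>\frac{V_*}{800},\qquad \epsilon<\frac{20\,m^2}{e\sqrt{V_*}} . \tag{5}$$

The result does not depend on the potential beyond the barrier or on the identity of the inflaton.

Section II states the assumptions and treats a classical exit from inflation. Section III treats bubble nucleation. Section IV applies the result to mCPs and to the scale of inflation, and Section V concludes.

## II. The FLC and the exit from inflation

Consider any number of scalars $\phi^a$ in the Einstein frame, with field-space metric $G_{ab}$ and a potential $V$ that vanishes in our vacuum. One of them is the Higgs modulus $h$, whose present value is $v=246.2$ GeV. We use $e=0.303$ and $m_e=0.511$ MeV, and we make four assumptions.

1. Eq. (2) holds during inflation for an unbroken $U(1)_{\rm em}$, whose coupling is then no smaller than today.

2. The BBN condition, Eq. (3), holds.

3. There is a scale $\Lambda\ge1$ TeV such that, for $h\le\Lambda$ and any values of the other scalars, $V\ge0$, $G_{ab}d\phi^ad\phi^b\ge dh^2$, and the electron mass is at most $\frac32m_eh/v$. Moreover,
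$$V\ge W(h)\equiv\frac{\lambda_*}{4}(h^2-v^2)^2\qquad\text{for } v\le h\le\Lambda, \tag{6}$$
with $10^{-19}\le\lambda_*\le0.13$. We define $V_*\equiv W(\Lambda)$ and take $V_*\le10^{-8}M_P^4$.

4. After inflation the Universe keeps expanding and obeys the null energy condition. Before BBN, $h$ returns to $v$ throughout the observable Universe by some sequence of three processes: homogeneous evolution, vacuum decay through $O(4)$-symmetric instantons, and nucleation in a plasma. The plasma is weakly coupled, contains photons, and has at most $N=120$ effective degrees of freedom.

The first two assumptions underlie Eq. (4), and the last two are additional. The third holds in the Standard Model (SM) with a separate inflaton sector, as we check in Section IV A. The factor $\frac32$ leaves ample room for the running of the electron Yukawa coupling. Nothing is assumed about $V$ at $h>\Lambda$, where it may be negative.

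We first locate the inflationary value $h_I$, following the reasoning of Ref. [10]. Suppose that $h_I\le\Lambda$. The FLC for the electron gives

$$\rho_I\le\Big(\frac32\Big)^4\frac{m_e^4}{2e^2}\frac{h_I^4}{v^4}=1.88\ {\rm MeV}^4\,\frac{h_I^4}{v^4}=5.1\times10^{-22}\,h_I^4 . \tag{7}$$

Together with Eq. (3), this implies $h_I^2\ge1.37v^2$. Eq. (6) then gives $\rho_I\ge W(h_I)\ge0.018\lambda_*h_I^4$. The two inequalities require $\lambda_*<3\times10^{-20}$, contrary to assumption 3. Therefore

$$h_I>\Lambda . \tag{8}$$

The Universe must later cross $h=\Lambda$, where $V\ge V_*$. The mean energy density obeys $\dot\rho=-3H(\rho+p)\le0$, also across completed phase transitions, so it never exceeds $\rho_I$. Kinetic and plasma energies are non-negative. A homogeneous crossing thus requires

$$\rho_I\ge V_*\qquad\text{(classical exit)}. \tag{9}$$

This includes the case in which thermal effects push the field back to the origin.

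## III. The FLC and bubble nucleation

A bubble can cross the barrier even when the mean energy density is below $V_*$. However, the transition completes only if the nucleation rate per volume, $\Gamma=Ae^{-B}$, reaches roughly $H^4$ [13]. Taking $A\le M_P^4$ and $H\ge H_{\rm BBN}=4.5\times10^{-25}$ GeV gives $B\lesssim4\ln(M_P/H_{\rm BBN})\simeq394$. We impose only

$$B\le500, \tag{10}$$

which allows a further factor of $e^{100}$ in the prefactor.

We will compare $B$ with the least tension that a wall can have. For $U=\eta V_*$ with $0<\eta<1$, let $h_U\in(v,\Lambda)$ solve $W(h_U)=U$, and define

$$\sigma(U)=\int_{h_U}^{\Lambda}\sqrt{2(W-U)}\,dh .$$

Set $t=(h^2-v^2)/(\Lambda^2-v^2)$, so that $W=V_*t^2$ and $dh\ge(\Lambda^2-v^2)\,dt/2\Lambda$. Then

$$\sigma(U)\ge\frac{(1-v^2/\Lambda^2)^{1/2}}{\lambda_*^{1/4}}\,J(\eta)\,V_*^{3/4}\ge1.61\,J(\eta)\,V_*^{3/4},$$

where

$$J(\eta)=\int_{\sqrt\eta}^1\sqrt{t^2-\eta}\,dt=\frac12\Big[\sqrt{1-\eta}-\eta\ln\frac{1+\sqrt{1-\eta}}{\sqrt\eta}\Big].$$

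In particular,

$$\sigma(V_*/5)\ge0.487\,V_*^{3/4},\qquad\sigma(V_*/10)\ge0.617\,V_*^{3/4}. \tag{11}$$

In flat space, Brown showed that a thin-wall expression bounds the bounce action from below [14]. We need versions that include gravity and temperature, and we derive them here without assuming a thin wall.

### A. Vacuum decay

Let the parent vacuum lie at $h>\Lambda$ and have energy $0<V_f\le\rho_I$. A Coleman–De Luccia instanton [15] has metric $d\xi^2+R(\xi)^2d\Omega_3^2$, with $R=0$ at two poles, $\xi=0$ and $\xi=\xi_e$. The first pole is the centre of the bubble. The second is joined to the parent vacuum by a downhill path, so its potential satisfies $V_e\ge V_f$. Hawking–Moss instantons [16] are the special case of constant fields.

Define

$$K=G_{ab}\phi'^a\phi'^b,\qquad u=V-\tfrac12K,\qquad x=R' .$$

The function $u$ is Espinosa's tunneling potential [17]. The field equations give

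$$u'=\frac{3xK}{R},\qquad x^2=1-\frac{R^2u}{3M_P^2},\qquad x'=-\frac{R\,(3K+2u)}{6M_P^2}. \tag{12}$$

At the poles $K=0$, and $x$ runs from $1$ to $-1$. At any zero of $x$ we have $u>0$ and hence $x'<0$. So $x$ has exactly one zero, where $u$ takes its maximum value $u_m$.

The Euclidean action is $2\pi^2\int[R^3(K/2+V)-3M_P^2R(1+x^2)]\,d\xi$. Using the second of Eqs. (12) and subtracting the action of the parent gives

$$B=\frac{24\pi^2M_P^4}{V_f}+\int_0^{\xi_e}\big(2\pi^2R^3K-12\pi^2M_P^2Rx^2\big)\,d\xi . \tag{13}$$

Now introduce

$$\Phi=4\pi^2M_P^2R^2\,\frac{1+x+x^2}{1+x}=\frac{12\pi^2M_P^4(1-x^3)}{u},\qquad b=\frac{2\pi^2R^3K}{(1+x)^2}\ge0 .$$

Differentiating $\Phi$ with the help of Eqs. (12) shows that the integrand in Eq. (13) equals $b-\Phi'$. Since $\Phi(0)=0$ and $\Phi(\xi_e)=24\pi^2M_P^4/V_e$,

$$B=24\pi^2M_P^4\Big(\frac1{V_f}-\frac1{V_e}\Big)+\int_0^{\xi_e}b\,d\xi . \tag{14}$$

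This is the manifestly positive form of the action found in Ref. [17], written in our variables. Where $x<0$, we have $u\ge V_e>0$ and

$$\Big(\frac{24\pi^2M_P^4}{u}\Big)'=\frac{4|x|}{(1+|x|)^2}\,b\le b .$$

Integrating over this region and using Eq. (14), we obtain

$$B\ge24\pi^2M_P^4\Big(\frac1{V_f}-\frac1{u_m}\Big),\qquad B\ge\int_0^{\xi_e}b\,d\xi . \tag{15}$$

Suppose now that $\rho_I\le V_*/6$ and $B\le500$. The first inequality, with $V_*\le10^{-8}M_P^4$, gives $u_m\le V_*/5\equiv U$. Both poles then have $V\le U$, and the second lies at $h>\Lambda$.

If the centre also lies at $h>\Lambda$, the open universe inside the bubble starts with energy density at most $U$ and cannot roll over the barrier. A bubble that crosses must therefore have its centre at $h\le h_U$, where $u(0)\ge0$. Its profile spans $[h_U,\Lambda]$, and there $K=2(V-u)\ge2(W-U)$ and $\sqrt K\ge|h'|$. Hence

$$\int K\,d\xi\ge\sigma(U)\ge0.487\,V_*^{3/4}. \tag{16}$$

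We next bound the same integral from above. Since $u\ge0$ throughout, $|x|\le1$. On the set where $x\ge0.9$, we have $b\ge\pi^2R^3K/2$ and $u'\ge2.7K/R$. Hölder's inequality on this set gives

$$\int K\,d\xi\le\Big(\int R^3K\,d\xi\Big)^{1/4}\Big(\int\frac KR\,d\xi\Big)^{3/4}\le\Big(\frac{2B}{\pi^2}\Big)^{1/4}\Big(\frac{u_m}{2.7}\Big)^{3/4}.$$

On the set where $x<0.9$, the inequality $R^2\ge3M_P^2(1-x^2)/u_m$ gives

$$b\ge2\pi^2\Big(\frac{3M_P^2}{u_m}\Big)^{3/2}\frac{(1-x)^{3/2}}{(1+x)^{1/2}}\,K\ge\frac{2M_P^3}{u_m^{3/2}}\,K .$$

Adding the two contributions,

$$\int K\,d\xi\le\Big(\frac B{97}\Big)^{1/4}u_m^{3/4}+\frac{B\,u_m^{3/2}}{2M_P^3}<0.46\,V_*^{3/4}. \tag{17}$$

This contradicts Eq. (16), so

$$\rho_I>V_*/6\qquad\text{(vacuum decay)}. \tag{18}$$

### B. Thermal nucleation

We first bound the temperature $T$ of the parent phase. Its vacuum energy may be negative, so comparing the photon energy with $\rho_I$ is not enough, and we use the second law instead.

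A particle of momentum $k$ and energy $E\ge k$ contributes $E+k^2/3E\ge4k/3$ to $\rho+p$. At a fixed sum of the momentum magnitudes, the entropy is largest for a massless thermal distribution. The entropy density $s$ therefore obeys

$$\rho+p\ge c\,s^{4/3},\qquad c=\Big(\frac{45}{2\pi^2N}\Big)^{1/3}.$$

By convexity, the same holds for volume averages.

Let the parent phase have energy density $\rho_1\le\rho_I$ and entropy density $s_1$ at scale factor $a_1$. At later times $s\ge s_1(a_1/a)^3$. We integrate $d\rho/d\ln a=-3(\rho+p)$ from $a_1$ onwards and use the fact that $\rho$ remains non-negative. This gives $\rho_1\ge\frac34c\,s_1^{4/3}$. Photons alone supply $s_1\ge4\pi^2T^3/45$, so

$$T^4\le\frac{30}{\pi^2}\frac{N^{1/3}}{2^{4/3}}\,\rho_I\le6\rho_I . \tag{19}$$

The free energy density is $F=V-P$, where the plasma pressure satisfies $0\le P\le P_{\max}=N\pi^2T^4/90$. Its value in the parent phase obeys $F_f\le V_f\le\rho_I$. Hence

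$$F_f+P_{\max}\le80\rho_I . \tag{20}$$

Suppose that $\rho_I\le V_*/800$, so that $F_f+P_{\max}\le V_*/10\equiv U$. As usual, the exponent is the smaller of $S_3/T$ and $S_4$, where $S_d$ is the action of the flat-space $O(d)$ bounce in the potential $F$ [18]. This includes the limit $T\to0$.

Let $r$ be the radial coordinate, and now set $u=F-K/2$. Then $u'=(d-1)K/r$ and $u(\infty)=F_f$. Thus $u\le F_f$ everywhere, and at the centre $V=u(0)+P\le U$.

A bubble centred at $h>\Lambda$ cannot relax across the barrier, where $F\ge V_*-P_{\max}>F_f$. A crossing bubble therefore has its centre at $h\le h_U$, where $V\ge0$. For such a bubble,

$$(d-1)\int\frac Kr\,dr=F_f-u(0)\le U,\qquad\int K\,dr\ge\sigma(U). \tag{21}$$

The second inequality follows from $K=2(F-u)\ge2(V-U)$, as in Eq. (16).

Let $\Omega_{d-1}$ be the area of the unit $(d-1)$-sphere. An integration by parts gives

$$S_d=\Omega_{d-1}\int r^{d-1}(K+u-F_f)\,dr=\frac{\Omega_{d-1}}d\int r^{d-1}K\,dr .$$

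Hölder's inequality reads $(\int K\,dr)^d\le(\int r^{d-1}K\,dr)(\int K\,dr/r)^{d-1}$. Combining it with Eqs. (11) and (21),

$$S_3\ge\frac{16\pi\sigma(U)^3}{3U^2}\ge390\,V_*^{1/4},\qquad S_4\ge\frac{27\pi^2\sigma(U)^4}{2U^3}\ge1.9\times10^4 . \tag{22}$$

Eq. (19) gives $T\le0.295\,V_*^{1/4}$, so $S_3/T>1300$. Both exponents violate Eq. (10), and therefore

$$\rho_I>V_*/800\qquad\text{(thermal nucleation)}. \tag{23}$$

Whatever sequence of steps follows inflation, one of them must cross $h=\Lambda$, and it starts with $\rho\le\rho_I$. Eqs. (9), (18) and (23) thus establish $\rho_I>V_*/800$ in all cases.

## IV. The barrier bound and its applications

### A. The Higgs potential

If $V=V_{\rm SM}(h)+V_{\rm inf}$ with $V_{\rm inf}\ge0$, we only need to verify Eq. (6) for the SM. We consider two choices of $\Lambda$.

*The SM up to 1 TeV.* Fix the position and curvature of the minimum at their measured values. The top loop then adds $-(3m_t^4/16\pi^2)L(h^2/v^2)$ to the tree-level potential, where

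$$L(w)=w^2\big(\ln w-\tfrac32\big)+2w-\tfrac12 .$$

Since $L(1)=L'(1)=0$ and $L''=2\ln w$, we have $0\le L\le(w-1)^2\ln w$ for $w\ge1$. The $W$ and $Z$ loops add positive multiples of $L$. Up to small scalar-loop and higher-order terms, Eq. (6) therefore holds with quartic coupling

$$\frac{m_h^2}{2v^2}-\frac{3m_t^4}{4\pi^2v^4}\ln\frac{\Lambda^2}{v^2}=0.129-0.051 . \tag{24}$$

We adopt $\lambda_*=0.07$, which gives $V_*^{1/4}=352$ GeV.

*The SM up to its maximum.* The effective quartic coupling decreases between the weak scale and the top of the barrier. Eq. (6) thus holds with $\Lambda$ at the maximum and $V_*$ equal to the barrier height, which is gauge independent. For central SM parameters, Ref. [19] finds $V_*^{1/4}=4.31\times10^9$ GeV at $\Lambda=4.64\times10^{10}$ GeV, corresponding to $\lambda_*=3\times10^{-4}$. The top mass makes this scale uncertain by about an order of magnitude, so we use $10^9$ GeV as a reference value.

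Direct couplings of the Higgs to other scalars are allowed. For example, take the tree-level potential

$$V=\tfrac14\lambda_hX^2+\tfrac12\lambda_pXY+\tfrac14\lambda_SY^2,\qquad X=h^2-v^2,\quad Y=S^2-v_S^2 .$$

Completing the square gives Eq. (6) with $\lambda_*=\lambda_h-\lambda_p^2/\lambda_S$. Even the extreme choice $\lambda_*=10^{-19}$, $\Lambda=1$ TeV gives $V_*/800=28\ {\rm MeV}^4>\rho_{\rm BBN}$. Eq. (5) is thus stronger than Eq. (4) over the whole range of assumption 3.

### B. Inflation and milli-charged particles

As in Ref. [8], we take the mass and charge of the mCP to be the same during inflation as today. This is appropriate for a fermion whose Dirac mass is independent of the Higgs field, but not for milli-charged SM neutrinos. Inserting $\rho_I>V_*/800$ into Eq. (2) gives

$$\boxed{\ \epsilon<\frac{20\,m^2}{e\sqrt{V_*}}=6.6\times10^{-35}\,\frac{m^2}{{\rm eV}^2}\Big(\frac{10^9\ {\rm GeV}}{V_*^{1/4}}\Big)^2\ } \tag{25}$$

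The limit is a further factor of 11 stronger for an exit by vacuum decay, and a factor of 28 stronger for a classical exit. The table shows the values that hold for all three exits.

| Input | $V_*^{1/4}$ (GeV) | Minimum $\rho_I^{1/4}$ (GeV) | Minimum $H_I$ (GeV) | Maximum $\epsilon/(m/{\rm eV})^2$ |
|---|---|---|---|---|
| BBN only [8] | – | $1.4\times10^{-3}$ | $4.5\times10^{-25}$ | $1.2\times10^{-12}$ |
| SM up to 1 TeV | $352$ | $66$ | $1.0\times10^{-15}$ | $5.3\times10^{-22}$ |
| SM barrier, reference | $10^9$ | $1.9\times10^8$ | $8.4\times10^{-3}$ | $6.6\times10^{-35}$ |
| SM barrier, central [19] | $4.3\times10^9$ | $8.1\times10^8$ | $0.16$ | $3.6\times10^{-36}$ |

Stellar cooling requires $\epsilon\lesssim2\times10^{-14}$ for masses below several keV [20]. Eq. (4) improves on this only for $m<0.13$ eV, whereas the 1 TeV row does so for $m<6$ keV. The reference row excludes $\epsilon\ge2\times10^{-14}$ up to 17 GeV, and $\epsilon\ge10^{-11}$ up to about 390 GeV.

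If the milli-charge comes from mixing with a massless dark photon, the FLC also bounds the dark coupling $g_D$ [7], and we obtain $g_D<20m^2/\sqrt{V_*}$. With the one-loop estimate $\epsilon=g_D^2/16\pi^2$ used in Ref. [7], this becomes

$$\epsilon\lesssim2.5\,m^4/V_* . \tag{26}$$

The 1 TeV row gives $1.6\times10^{-46}(m/{\rm eV})^4$, compared with $10^8(m/{\rm eV})^4$ in Ref. [7].

The dependence of Eq. (25) on $V_*$ cannot be improved under our assumptions. For either SM benchmark, continue the potential beyond $\Lambda$ as

$$V=V_*\Big[2-\Big(\frac{h_0-h}{h_0-\Lambda}\Big)^4\Big],\qquad h_0=10^6\,V_*^{1/4}\ll M_P .$$

Slow roll occurs only for $|h_0-h|\lesssim h_0^2/M_P$, where $\rho_I\simeq2V_*$. With its SM Yukawa coupling, the electron satisfies Eq. (2) there by a factor of about 50. The field then rolls down to $v$. Any mCP with $\epsilon<m^2/(2e\sqrt{V_*})$ also satisfies Eq. (2), so the coefficient in Eq. (25) is within a factor of 40 of the best possible. This example tests the inequality only, and is not a fit to the microwave background.

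### C. The scale of inflation

The lower bound on $\rho_I$ uses only the electron, and holds whether or not mCPs exist. In terms of the Hubble rate,

$$H_I>\frac{\sqrt{V_*/2400}}{M_P}. \tag{27}$$

Ref. [10] found $H_I\lesssim10^7$ GeV for a sub-Planckian Higgs field. For the reference barrier, the allowed range is therefore $8\ {\rm MeV}<H_I\lesssim10^7$ GeV.

Suppose the electron mass stays below $\frac32m_eh/v$ beyond $\Lambda$ as well. Eq. (7) then gives $h_I\gtrsim10^7$ GeV for the 1 TeV row and $h_I\gtrsim4\times10^{13}$ GeV for the reference row. Inflation in a Higgs vacuum at $10^3$–$10^4$ GeV, which the conditions of Refs. [8,10] allow, is thus excluded whenever the SM potential holds up to 1 TeV.

Eqs. (1) and (2) together imply $gq\ge\sqrt{\rho_I/2}/M_P^2$ for the WGC particle of any $U(1)$ that is unbroken during inflation [4,8]. We obtain

$$gq>\frac{\sqrt{V_*}}{40M_P^2}. \tag{28}$$

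This equals $4\times10^{-21}$ for the reference barrier, whereas BBN alone gives a value of order $10^{-43}$.

### D. A field-dependent Yukawa coupling

The electron could also become heavy through another scalar, which would violate assumption 3. Let $\mu(\phi)$ be its mass. In place of assumptions 3 and 4, suppose that

$$V\ge\tfrac12f^2(\mu-m_e)^2\qquad\text{whenever }\mu\ge m_e . \tag{29}$$

For example, if $\mu=m_e+y\varphi$ and $V\ge\frac12m_\varphi^2\varphi^2$, then $f=m_\varphi/y$. This is the scale of the four-electron contact interaction generated by $\varphi$.

Let $z=(2e^2\rho_I)^{1/4}$. The FLC requires $\mu\ge z$ during inflation, and Eq. (3) gives $z\ge0.897\ {\rm MeV}>m_e$. Since $\rho_I\ge V$, Eq. (29) implies $z^2\ge ef(z-m_e)$. Therefore

$$ef\le z+\frac{m_ez}{z-m_e}\le z+1.2\ {\rm MeV}.$$

The FLC for the mCP reads $\epsilon\le m^2/z^2$, so for $ef>1.2$ MeV,

$$\epsilon\le\frac{m^2}{(ef-1.2\ {\rm MeV})^2}. \tag{30}$$

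This is stronger than Eq. (4) for all $f>7$ MeV, and gives $1.1\times10^{-23}(m/{\rm eV})^2$ at $f=1$ TeV. It holds however inflation ends.

## V. Conclusions

The FLC requires the electron to be heavier during inflation than it is today, and the energy involved in changing its mass far exceeds the BBN minimum. When the mass comes from the Higgs field, we showed that the inflationary energy density must exceed $1/800$ of the barrier height. The bound on mCPs then improves by a factor of $2\times10^9$ if the SM potential is trusted up to 1 TeV, and by about $10^{22}$ if it is trusted up to its maximum. When the mass is raised by another scalar, Eq. (30) gives a comparable gain for a TeV-scale interaction.

The result has three limitations.

- Like Refs. [6–8], the mCP bound applies Eq. (2) to arbitrarily small charges, for which discharge is slow and the black hole argument is weakest. The bound on $\rho_I$ does not need this extension.
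- We obtain no improvement if the electron mass can be raised along a valley flat enough to evade both Eq. (6) and Eq. (29). A massive photon or a much smaller gauge coupling during inflation evades our bound, as it does Eq. (4).
- Section III does not cover bubbles seeded by localized energy, such as black holes, defects, wall collisions or resonantly amplified fluctuations.
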